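# A Classification of Quantum Hall Fluids without the Chirality Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Hall lattices of arbitrary signature and dimension are classified under a single condition: the lattice is generated by electrons of scaling dimension at most $(\sigma_H^{-1}+1)/2$. For positive-definite lattices and strict inequality, this is the condition under which the Jain series is known to be unique. Without chirality, the solutions are, up to neutral hyperbolic planes, the Laughlin lattices, both Jain series, one further series, five exceptional types, and two families with integer $\sigma_H^{-1}$. Strict inequality forces an odd denominator and the smallest possible number of quasi-particle types. The list contains the observed fractions $4/11$, $5/13$, $6/17$, $4/13$, $5/17$, $3/8$ and $3/10$.

## 1. Introduction: Observed Fractions and the Role of Chirality

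This paper extends the arithmetical classification of abelian quantum Hall (QH) fluids to fluids whose edge modes run in both directions. No factorization into an electron and a hole fluid is assumed, and the number of channels is not bounded.

The most prominent plateaux lie on the Jain series $\sigma_H=N/(2pN\pm1)$ [3, 4]. Very clean samples also show resistance minima at $4/11$, $5/13$, $6/17$, $4/13$, $5/17$, $7/11$, $3/8$ and $3/10$ [5]. Incompressibility has been established at the first two [6].

Fröhlich, Studer and Thiran [1] describe a fluid by an integral lattice $\Gamma$ with a charge vector $Q$. They adopt a chirality hypothesis, called (A5), which reduces the problem to positive-definite lattices. Such a lattice has a basis of electrons of squared length at most $\ell_{max}$, and $\ell_{max}\ge\sigma_H^{-1}$. Their classification is complete in all dimensions when

$$\ell_{max}<\sigma_H^{-1}+1 .\tag{1.1}$$

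The only solutions then lie on the series $N/(2pN+1)$; see [1, Thm. 4.8] and [2]. The series $N/(2pN-1)$ does not satisfy (1.1) in the chiral theory, and fractions such as $5/13$ and $6/17$ were not expected. Indecomposable indefinite lattices were left aside.

For indefinite lattices, the quantity corresponding to the squared length of an electron is twice its scaling dimension. We impose (1.1) on this quantity, allow equality, and prove the following.

**(1)** Up to neutral hyperbolic planes, all solutions can be listed (Thm. 3.1).

**(2)** The bound $\ell_{max}\ge\sigma_H^{-1}$ can be raised to $\sigma_H^{-1}+1-n_H^{-1}$ in every signature, where $n_H$ is the numerator of $\sigma_H$ (Thm. 5.1).

**(3)** Strict inequality implies the odd-denominator rule (Thm. 5.2).

Several earlier works bear on ours. Scaling dimensions on the Jain edges were computed by Kane, Fisher and Polchinski [7]. Haldane [8] showed that neutral null vectors allow pairs of modes to be removed, and Cano et al. [10] developed the resulting equivalence of edges. Moore and Wen [9] analyzed non-chiral edges through their scaling dimensions, with detailed results for up to four channels.

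Our proof turns the problem into a bound on the factorization norm of a shifted adjacency matrix. Excluding subgraphs by such norms follows Levene [11], and one step adapts a switching argument of Frankl and Füredi [12]. The graphs behind our two infinite series are also the extremal graphs in a recent energy inequality of Mojallal [13], which we do not use.

Sect. 2 fixes notions and gives examples. Sect. 3 states the classification and reduces it to a theorem on graphs, which is proved in Sect. 4. Sect. 5 draws the physical consequences. Appendix A contains the arithmetic for the excluded graphs.

## 2. QH Lattices of Arbitrary Signature: Basic Notions and Invariants

A *QH lattice* is a pair $(\Gamma,Q)$. Here $\Gamma$ is an integral lattice with a non-degenerate metric of any signature. The vector $Q\in\Gamma^*$ is primitive and satisfies $\langle Q,q\rangle\equiv\langle q,q\rangle \bmod 2$ on $\Gamma$. We assume that the Hall fraction $\sigma_H=\langle Q,Q\rangle=n_H/d_H$, written in lowest terms, is positive. The *level* is $|\Gamma^*/\Gamma|/d_H$.

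An *electron* is a vector $q\in\Gamma$ with $\langle Q,q\rangle=1$. It can be written as

$$q=\sigma_H^{-1}Q+v,\qquad v\in V_0:=Q^\perp .$$

We consider edges on which the charge mode is decoupled from the neutral modes, as at the fixed points of [7, 9]. The remaining interactions select a *splitting*: an orthogonal decomposition $V_0=V_+\oplus V_-$ into a positive and a negative subspace. Let $\theta=\pm1$ on $V_\pm$. Then $(v,v'):=\langle\theta v,v'\rangle$ is a euclidean product, and twice the scaling dimension of the electron is

$$\ell(q)=\sigma_H^{-1}+\|v\|^2 .$$

On a chiral, i.e., positive-definite, lattice, $\ell(q)=\langle q,q\rangle$.

**Definition.** *A QH lattice has* excess at most $\eta$ *if, for some splitting, it is generated by finitely many electrons with $\ell(q)\le\sigma_H^{-1}+\eta$. It has* excess $\eta$ *if no smaller number will do.*

Thus (1.1) implies that the excess is less than $1$.

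We write $U$ for the hyperbolic plane, with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In $\Gamma\oplus U^k$, the added planes are neutral. They change neither the Hall fraction nor the quasi-particle content.

**Examples.**

**(a)** The Laughlin lattice $\langle M\rangle$, with $M$ odd, has $\sigma_H=1/M$ and excess $0$.

**(b)** Let $B$ be a finite simple graph, identified with its adjacency matrix, and let $J$ be the all-ones matrix. For $0<t<1$, call $(B,t)$ *balanced* if there is a real vector $x$ with

$$Bx=t\mathbf 1,\qquad \textstyle\sum_i x_i=1 .\tag{2.1}$$

Fix an odd $m\ge1$ and a sign $\varepsilon$. Let $\Gamma(B)$ be the lattice generated by vectors $q_i$ with Gram matrix $G=mJ+\varepsilon B$, the kernel of $G$ being divided out. The vector $Q=\sum x_iq_i/(m+\varepsilon t)$ gives every $q_i$ charge $1$, and

$$\sigma_H^{-1}=m+\varepsilon t,\qquad \langle v_i,v_j\rangle=\varepsilon S_{ij},\qquad S:=B-tJ .\tag{2.2}$$

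If $B$ is non-singular, then $|\det G|=|\det B|\,(m+\varepsilon t)/t$. The level is therefore $|\det B|$ divided by the numerator of $t$. The complete graph $K_N$ gives $G=2pJ\pm I$, the two Jain series.

**(c)** Let $M\ge1$ be an integer. For even $M$, let $\Lambda$ have a basis $e_a$ with non-empty diagonal Gram matrix of entries $\pm1$. For odd $M$, let $\Lambda=U^r$, $r\ge1$, with its standard basis $e_a$. Put

$$\Gamma_\Lambda=\Big\{\big(k,\textstyle\sum\lambda_ae_a\big)\in\langle M\rangle\oplus\Lambda\ :\ k\equiv\sum\lambda_a \bmod 2\Big\},$$

with charge $k$. This lattice has $\sigma_H=1/M$ and level $4$. It is generated by the electrons $(1,\pm e_a)$. The splitting that makes the $e_a$ orthonormal shows that its excess is at most $1$.

## 3. The Classification Theorem and Its Reduction to Graphs

We denote cycles and paths on $n$ vertices by $C_n$ and $P_n$, disjoint unions by $+$, and complements by a bar. The *tadpole* is the graph with edges $12,13,23,14,45$.

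**Table 3.1.** *The lattices $\Gamma(B)$ of the classification. Each line occurs for every odd $m\ge1$ and both signs $\varepsilon$. The signature of $V_0$ is given for $\varepsilon=+1$ and is reversed for $\varepsilon=-1$.*

| $B$ | $t$ | dimension | signature of $V_0$ | level | excess |
|---|---|---|---|---|---|
| $K_N$, $N\ge2$ | $1-1/N$ | $N$ | $(0,N-1)$ | 1 | $1-1/N$ |
| $nK_2$, $n\ge2$ | $1/(2n)$ | $2n$ | $(n-1,n)$ | 1 | $1-1/(2n)$ |
| $C_5$ | $2/5$ | 5 | $(2,2)$ | 1 | $2/\sqrt5$ |
| $C_7$ | $2/7$ | 7 | $(2,4)$ | 1 | $\frac27\big(\frac1{\sin(\pi/14)}-1\big)=0.998\ldots$ |
| $C_6$ | $1/3$ | 6 | $(2,3)$ | 4 | 1 |
| $2K_3$ | $1/3$ | 6 | $(1,4)$ | 4 | 1 |
| tadpole | $1/2$ | 5 | $(1,3)$ | 2 | 1 |

**Theorem 3.1.** *Let $(\Gamma,Q)$ be a QH lattice of any signature with excess at most $\eta$, where $\eta\le1$. Then*

$$\Gamma\cong\Gamma'\oplus U^k,\qquad k\ge0,$$

*where $\Gamma'$ is a Laughlin lattice, a lattice of Table 3.1, or a lattice $\Gamma_\Lambda$. These have excess $0$, the tabulated value, and $1$, respectively, and $\eta$ is at least the excess of $\Gamma'$.*

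We first check that the tabulated values are attained. The spectral decomposition of $S$ defines a splitting with $\|v_i\|^2=|S|_{ii}$. For a regular graph $F$ of degree $d$ on $n$ vertices, with eigenvalues $d,\lambda_2,\dots,\lambda_n$, put

$$e(F):=\frac1n\sum_{k\ge2}|\lambda_k| .$$

The first six lines of the table are vertex-transitive graphs with $t=d/n$. Hence $|S|_{ii}=e(B)$, which is the entry in the last column.

For the tadpole, $v_4=-v_1$, and the restriction of $S$ to the vertices $1,2,3,5$ is an orthogonal involution. It defines a splitting in which $v_1,v_2,v_3,v_5$ are orthonormal.

Now let distinct electrons $q_i$ generate $\Gamma$, with $\|v_i\|^2\le\eta\le1$. The $v_i$ span $V_0$. Since $Q$ is a real combination of the $q_i$, there are real $x_i$ with

$$\textstyle\sum x_iv_i=0,\qquad\sum x_i=1.\tag{3.1}$$

The Cauchy–Schwarz inequality gives $|\langle v_i,v_j\rangle|\le1$.

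**Integer values of $\sigma_H^{-1}$.** Suppose $\sigma_H^{-1}=M\in\mathbb Z$. Then all $\langle v_i,v_j\rangle$ are integers. If $v_i\ne0$, one of these products is non-zero, so equality holds in the Cauchy–Schwarz inequality. Thus $\|v_i\|=1$ and $\theta v_i=\pm v_j$ for some $j$.

It follows that all euclidean products $(v_i,v_k)$ are integers too. Up to sign, the non-zero $v_i$ therefore form an orthonormal basis $e_a$ of $V_0$, which $\theta$ permutes up to sign. By (3.1), either $0$ or a pair $\pm e_a$ occurs among the $v_i$. In both cases $2MQ\in\Gamma$, so all vectors $MQ\pm e_a$ belong to $\Gamma$.

If $M$ is even, each $\langle v_i,v_i\rangle$ is odd. Then no $v_i$ vanishes, $\theta e_a=\pm e_a$, and $\Gamma=\Gamma_\Lambda$.

If $M$ is odd, each $\langle v_i,v_i\rangle$ is even, hence zero. Then $\theta$ pairs the $e_a$, and they span $U^r$ with $r\ge0$. We get $\langle M\rangle\oplus U^r$ if some $v_i$ vanishes, and $\Gamma_\Lambda$ otherwise. This proves the theorem for integer $\sigma_H^{-1}$.

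**Passage to graphs.** Otherwise, write $\sigma_H^{-1}=m+\varepsilon t$ with $m$ odd and $0<t<1$. The numbers

$$B_{ij}:=\varepsilon\big(\langle q_i,q_j\rangle-m\big)$$

are integers, even for $i=j$, and satisfy $|B_{ij}-t|\le1$. So $B$ is the adjacency matrix of a simple graph. It is balanced by (3.1), and $\Gamma=\Gamma(B)$. The components of the $v_i$ in $V_\pm$ provide euclidean vectors $a_i,b_i$ with

$$B_{ij}-t=(a_i,a_j)-(b_i,b_j),\qquad \|a_i\|^2+\|b_i\|^2\le\eta\le1 .\tag{3.2}$$

Call a graph *admissible at $t$* if such vectors exist. This property passes to induced subgraphs.

Let $\mathcal N(u)$ be the neighbourhood of a vertex $u$. Vertices with equal neighbourhoods are *twins*. They represent the same electron, so one of them may be deleted. Call $B$ *reduced* if any two neighbourhoods differ in at least two vertices.

**Lemma 3.2.** *Let $(B,t)$ be balanced, and suppose that $\mathcal N(u)$ and $\mathcal N(u')$ differ only in the vertex $w$. Then $B':=B-w-u'$ is balanced at $t$, and $\Gamma(B)\cong\Gamma(B')\oplus U$.*

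Indeed, $u$ and $u'$ are non-adjacent, and $w$ is distinct from both. The vector $z=q_u-q_{u'}$ satisfies $\langle z,q_k\rangle=\pm\delta_{kw}$. It is neutral and null. Together with $q_w-q_u$ it spans a neutral copy of $U$, which splits off because it is unimodular. The complement is isomorphic to $z^\perp/\mathbb Zz$, which is generated by the $q_k$ with $k\ne w,u'$. Finally, subtracting two rows of (2.1) gives $x_w=0$. Adding $x_{u'}$ to $x_u$ then solves (2.1) for $B'$. ∎

**Theorem 3.3.** *Let $B$ be reduced, and balanced and admissible at $t$.*

**(i)** *If $t>0.52$, then $B$ is complete or $B=\overline{C_6+K_1}$.*

**(ii)** *If $0.48\le t\le0.52$, then $t=1/2$, and $\Gamma(B)$ is the lattice of $K_2$, $P_4$, the tadpole, or $\overline{P_6}$. In the case of the tadpole, $\eta=1$.*

**(iii)** *If $t<0.48$, then $B$ is $nK_2$, $2K_3$, $C_5$, $C_6$, $C_7$ or $C_8$.*

This theorem is proved in Sect. 4. To deduce Thm. 3.1, apply Lemma 3.2 and delete twins until the graph is reduced. Four outcomes of Thm. 3.3 are not in Table 3.1, and they simplify further.

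- Lemma 3.2 takes $P_4$ to $K_2$ in one step, and $\overline{P_6}$ to $K_2$ in two steps.
- For $\overline{C_6+K_1}$, the relations $q_1+q_4=q_2+q_5=q_3+q_6$ show that $\overline{P_4+K_1}$ generates the same lattice. One step leads to $K_3$.
- For $C_8$, the relations $q_1+q_5=q_3+q_7$ and $q_2+q_6=q_4+q_8$ show that $P_6$ generates the same lattice. One step leads to $2K_2$.

Except for the tadpole, the original graph contains the resulting graph $F$ of the table as an induced subgraph. Inequality (4.3) below then gives $\eta\ge e(F)$. Different lines of the table differ in $t$, in level, or in the difference of the two signature indices, and adding $U$ changes none of these. Hence the tabulated excesses are exact. ∎

## 4. Classification of Reduced Graphs

Throughout this section, subgraphs are induced, and a *hole* is an induced cycle of length at least $4$.

**Two tests for admissibility.** Choose weights $w_i>0$ on an admissible graph, and let $W$ be their diagonal matrix. By (3.2), $W^{1/2}SW^{1/2}$ is a difference of two positive semi-definite matrices, of traces $\sum w_i\|a_i\|^2$ and $\sum w_i\|b_i\|^2$. Its trace norm therefore obeys

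$$\|W^{1/2}SW^{1/2}\|_1\le\eta\,\operatorname{tr}W .\tag{4.1}$$

The diagonal of (3.2) gives $\|a_i\|^2\le(1-t)/2$. If $f_1,f_2,\dots$ are orthogonal with respect to the weights, it follows that

$$\sum_k\rho(f_k)\le\frac{1-t}2\operatorname{tr}W,\qquad
\rho(f):=\frac{2\sum_{\text{edges }ij}w_if_i\,w_jf_j-t\big(\sum_iw_if_i\big)^2}{\sum_iw_if_i^2}.\tag{4.2}$$

Appendix A applies (4.2) to 21 small graphs, referred to below as A1–A21.

For a regular graph with unit weights, (4.1) reads

$$e(F)+|d/n-t|\le\eta\le1 .\tag{4.3}$$

This gives the following necessary conditions.

| subgraph | condition | subgraph | condition |
|---|---|---|---|
| $K_3$ | $t\ge1/3$ | $C_5$ | $0.294<t<0.506$ |
| $K_4$ | $t\ge1/2$ | $C_6$ | $t=1/3$ |
| $2K_2$ | $t\le1/2$ | $C_7$ | $0.283<t<0.288$ |
| $\overline{C_6}$ | $t\le2/3$ | $C_8$ | $0.207<t<0.293$ |

No $C_n$ with $n\ge9$ is admissible. The sum of the absolute values of its eigenvalues is $2/\sin(\pi/2n)$ for odd $n$, $4/\sin(\pi/n)$ for $n\equiv2 \bmod 4$, and $4\cot(\pi/n)$ for $n\equiv0 \bmod 4$. Each exceeds $n+2$.

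No $\overline{C_n}$ with $n\ge7$ is admissible either. Its non-trivial eigenvalues $-1-2\cos(2\pi k/n)$ sum to $3-n$. The two or three with $k$ nearest to $n/2$ add up to more than $3/2$, so $e>1$.

A *sun* is a cycle $C_n$, $n\ge3$, with one leaf attached to each vertex. No sun $F$ is admissible at $t<1/2$. Indeed, $\det F=\pm1$, and $F^{-1}\mathbf 1$ is $1$ on the cycle and $-1$ on the leaves. Hence $\det(F-tJ)=\pm1$. By the arithmetic–geometric mean inequality, (4.1) would force $(F-tJ)^2=I$. But the rows belonging to a leaf and to a cycle vertex have different lengths.

### The range $t>0.52$

We work in the complement $\bar B$ and write $\mathcal N[u]$ for its closed neighbourhoods. Any two of these differ in at least two vertices. By A1, $\bar B$ has no claw $K_{1,3}$. By A2, it has no bull, the self-complementary graph formed by a triangle with leaves at two of its vertices. By the conditions above, all its holes are hexagons.

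*Components containing a hexagon.* Consider a vertex outside a hexagon. Since there are no claws and no holes of length $4$ or $5$, its neighbours on the hexagon form an arc of $0$, $2$ or $3$ vertices. An arc of $2$ gives a bull.

Suppose $u$ is adjacent to an arc of $3$ with midpoint $h$. Replacing $h$ by $u$ gives a second hexagon. A vertex that distinguishes $\mathcal N[u]$ from $\mathcal N[h]$ has numbers of neighbours on the two hexagons that differ by one. This is impossible, since both numbers lie in $\{0,3\}$. So the hexagon is a component.

*Components without holes.* Such a component has a vertex $u$ whose neighbours form a clique [14]. Suppose $u$ has neighbours, and choose one, $y$, with $|\mathcal N[y]|$ minimal. Then $\mathcal N[u]\subset\mathcal N[y]$. The difference $D=\mathcal N[y]\setminus\mathcal N[u]$ has at least two elements, and it is a clique because there is no claw.

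Take $w,w'\in D$, labelled so that some vertex $p$ is adjacent to $w'$ but lies outside $\mathcal N[w]$. A vertex outside $\mathcal N[y]$ is adjacent to both of $w,w'$ or to neither, since otherwise it forms a bull with $u,y,w,w'$. Hence $p\in\mathcal N[y]\setminus D$, so $p$ is a neighbour of $u$.

Since $w\in\mathcal N[y]\setminus\mathcal N[p]$, minimality provides $r\in\mathcal N[p]\setminus\mathcal N[y]$. The absence of a claw at $p$ makes $r$ adjacent to $w'$, and hence to $w$. Now $y,w,r,p$ is a hole of length $4$, a contradiction.

Thus $\bar B$ consists of points and hexagons. Summing (2.1) over each component gives

$$(1-t)^{-1}=\#\{\text{points}\}+2\,\#\{\text{hexagons}\}.$$

Without a hexagon, $B$ is complete. With a hexagon, $2<(1-t)^{-1}\le3$, so $\bar B=C_6+K_1$. This proves (i).

### The range $0.48\le t\le0.52$

Consider the sign matrix $T=J-2B=-2S+(1-2t)J$. By (4.1), every principal submatrix satisfies

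$$\|W^{1/2}TW^{1/2}\|_1\le2.04\operatorname{tr}W .\tag{4.4}$$

The left side is invariant under *switching*, i.e., conjugation by a diagonal matrix of signs.

Call two vertices *antipodal* if their rows in $T$ are opposite. Their neighbourhoods then partition the vertex set, and (2.1) gives $t=1/2$.

Delete one vertex from each antipodal pair, and let $r$ vertices remain. No two rows of the remaining matrix are proportional. Switch so that one row consists of ones. The corresponding graph is $B'+K_1$, where $B'$ has neither twins nor isolated vertices.

By (4.4), $B'$ contains none of the following graphs $F$. Here the paw is a triangle with one leaf, and $H_k$ is the bipartite graph with edges $y_iz_j$, $1\le i\le j\le k$.

| $F$ | $F+K_1$ switches to | weights | trace norm divided by $\operatorname{tr}W$ |
|---|---|---|---|
| $2K_2$, paw | $2K_2+K_1$ | $2,2,2,2,1$ | $(12+\sqrt{41})/9>2.044$ |
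| $K_4$ | $K_5$ | 1 | $11/5$ |
| $C_5$ | $C_5+K_1$ | 1 | $\sqrt5$ |
| $H_3$ | $\overline{C_7}$ | 1 | $>2.2$ |

If $B'$ is non-empty, it is connected, because it contains no $2K_2$. A connected graph without a paw is triangle-free or complete multipartite [15]. If $B'$ has a triangle, it is therefore $K_3$. Otherwise it has no odd cycle, and the neighbourhoods on each side are nested. So it is $H_1=K_2$ or $H_2=P_4$.

Hence $r\in\{1,3,4,5\}$, and $r$ determines the switching class. The eigenvalues of the remaining matrix are, respectively,

$$\{1\},\qquad\{2,2,-1\},\qquad\{2,2,2,-2\},\qquad\{1,\ 1\pm\sqrt5,\ 1\pm\sqrt5\}.$$

Suppose there were no antipodal pair. Then $Tx=(1-2t)\mathbf 1$ and $\|Tx\|\ge\|x\|\ge r^{-1/2}$ would give $|1-2t|\ge1/5$, which is false.

So there is an antipodal pair $i,j$, and $t=1/2$. For this pair $v_i+v_j=0$, whence $2\sigma_H^{-1}Q\in\Gamma(B)$. The lattice is generated by this vector and the $r$ remaining electrons. Replacing an electron $q$ by $2\sigma_H^{-1}Q-q$ switches $T$ and leaves the lattice unchanged. Thus, for given $m$ and $\varepsilon$, the lattice depends only on $r$.

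The graphs $K_2$, $P_4$, the tadpole and $\overline{P_6}$ each have an antipodal pair, and they realize $r=1,3,4,5$. For $r=4$, (4.1) gives $\eta\ge1$. This proves (ii).

### The range $t<0.48$

By (2.1), $B$ has no isolated vertex and no antipodal pair. We determine its components.

**Components containing a triangle.** Here $t\ge1/3$, so $K_4$ and A3–A12 are all excluded.

*Step 1: Triangles are disjoint.* Two triangles with a common edge have non-adjacent tips, since there is no $K_4$. A fifth vertex adjacent to exactly one tip produces A4, A5 or a $K_4$. Two triangles with a single common vertex therefore form A3, which is excluded as well.

*Step 2: There is no tadpole.* In a tadpole, the vertices $1$ and $4$ have no common neighbour in $B$, by Step 1. They are not antipodal, so some vertex is adjacent to neither. It is adjacent to at most one of $2$ and $3$, and possibly to $5$. The four resulting graphs are A6–A9.

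Fix a triangle $\{1,2,3\}$, and let $X_i$ be the set of neighbours of $i$ outside it. By Step 1, the $X_i$ are disjoint and independent. By Step 2, they make up the whole component together with the triangle. If all of them are empty, the component is $K_3$.

Let $\{i,j,k\}=\{1,2,3\}$ and $a\in X_i$. Comparing $\mathcal N(a)$ with $\mathcal N(j)$, reducedness gives:

$$a\text{ has a non-neighbour in }X_j\text{ or a neighbour in }X_k.\tag{4.5}$$

*Step 3: Some class is empty.* Say $X_1\neq\emptyset=X_3$. By (4.5), every vertex of $X_1$ has a neighbour and a non-neighbour in $X_2$, and conversely. Take $a\in X_1$ with maximal neighbourhood in $X_2$, a non-neighbour $b'\in X_2$ of $a$, and a neighbour $a'\in X_1$ of $b'$. By maximality, $a$ has a neighbour $b\in X_2$ that is not adjacent to $a'$. Together with the triangle, these vertices form A11, which is excluded.

*Step 4: No class is empty.* A triple with one vertex in each class spans at least two edges. Otherwise it forms a sun or A10 with the triangle.

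Suppose $a\in X_1$ and $b\in X_2$ are non-adjacent. Then both are adjacent to all of $X_3$. By (4.5), $a$ has a neighbour $b'\in X_2$, and $b$ has a neighbour $a'\in X_1$. By Step 1, a vertex $c\in X_3$ cannot be adjacent to both $a'$ and $b'$. Say it is not adjacent to $b'$. The path $b',a,c,b$ then forms A12 with the triangle.

So all edges between different classes are present. There are no twins, so each class has one vertex, and the component is the prism $\overline{C_6}$.

**Triangle-free components.** We show first that every vertex has at most two neighbours that are not leaves.

*Step 5: The component contains a pentagon.* By A13, every vertex outside a pentagon has one or two neighbours on it.

Suppose $u$ has two. They are the two neighbours of some pentagon vertex $h$, and replacing $h$ by $u$ gives a second pentagon. A vertex that distinguishes $u$ from $h$ has one neighbour on one of the pentagons and two on the other. This produces A16.

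So every outside vertex has exactly one neighbour on the pentagon. An edge between two such vertices produces a triangle, A14 or A15. Hence the component is a pentagon with leaves attached.

*Step 6: The component contains no pentagon.* Consider a claw with centre $1$ and ends $2,3,4$. The *pattern* of a further vertex is its set of neighbours in $\{2,3,4\}$. Vertices with non-empty patterns are not adjacent to the centre or to each other, since there is no triangle or pentagon. The graphs A17–A21 therefore exclude the following triples of patterns, up to permutation of the ends:

| graph | patterns |
|---|---|
| A17 | $\{2\},\{3\},\{4\}$ |
| A18 | $\{3,4\},\{2,4\},\{2,3\}$ |
| A19 | $\{2\},\{3\},\{2,3\}$ |
| A20 | $\{2\},\{3\},\{3,4\}$ |
| A21 | $\{2\},\{3,4\},\{2,4\}$ |

We claim that two vertices with two common neighbours have nested neighbourhoods. Call them $2$ and $3$. Their common neighbours are not twins, so we can take one of them as a centre whose third end $4$ is not adjacent to the other. The latter has pattern $\{2,3\}$. If the neighbourhoods of $2$ and $3$ were not nested, there would also be a pattern $\{2\}$ or $\{2,4\}$, and a pattern $\{3\}$ or $\{3,4\}$. All four combinations are excluded, by A18, A19 and A21.

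Suppose now that there is a $4$-cycle. By the claim, it has opposite vertices $u,u'$ with $\mathcal N(u)\subset\mathcal N(u')$. Again by the claim, the neighbours $z_1,\dots,z_k$ of $u$, with $k\ge2$, can be ordered so that their neighbourhoods increase.

By reducedness, there are two vertices $w,w'\in\mathcal N(z_2)\setminus\mathcal N(z_1)$. Each is adjacent to all of $\mathcal N(u)$ except $z_1$. By reducedness again, each has a neighbour outside $\mathcal N(u)$.

Use the claw with centre $z_2$ and ends $2=u$, $3=w$, $4=w'$. The vertex $z_1$ has pattern $\{2\}$. The neighbours just found have patterns $\{3\}$ and $\{4\}$, which gives A17, or one of them has pattern $\{3,4\}$. In the latter case, a vertex distinguishing $w$ from $w'$ has pattern $\{3\}$ or $\{2,3\}$, after exchanging $w$ and $w'$ if necessary. This gives A20 or A21.

So there is no $4$-cycle. A vertex with three non-leaf neighbours would now give A17.

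*Step 7: Leaves.* In both cases, each vertex has at most two non-leaf neighbours. It also carries at most one leaf, since there are no twins.

Suppose a vertex $c$ carries a leaf $l$ and has a non-leaf neighbour $c'$. Comparing $\mathcal N(l)$ with $\mathcal N(c')$ shows that $c'$ has degree at least $3$. So $c'$ carries a leaf and has two non-leaf neighbours. Repeating this argument shows that the component is a sun, which is excluded.

The component is therefore $K_2$ or a cycle $C_n$. A $4$-cycle has twins, so $5\le n\le8$.

**Assembling the components.** Every component is now regular. Summing (2.1) over each gives

$$t^{-1}=\sum_{\text{components}}\frac{\text{order}}{\text{degree}} .$$

The contributions of $K_2$, $K_3$, the prism and $C_n$ are $2$, $3/2$, $2$ and $n/2$.

A cycle $C_n$ with $n\ge5$ and any second component would give $t\le2/(n+3)$. This contradicts the conditions obtained from (4.3). If a triangle occurs, then $2<t^{-1}\le3$, which leaves only $2K_3$. In the remaining case $B=nK_2$. This proves (iii). ∎

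## 5. Summary and Physical Implications

Theorem 3.1 has three immediate consequences.

**Theorem 5.1.** *For every QH lattice, every splitting, and every finite set of electrons generating the lattice,*

$$\max_i\ell(q_i)\ \ge\ \sigma_H^{-1}+1-n_H^{-1}.$$

If the left side exceeds $\sigma_H^{-1}+1$, there is nothing to prove. Otherwise Thm. 3.1 applies. For the lattices of Table 3.1, $n_H$ is the denominator of $t$, and the last column is at least $1-n_H^{-1}$. For integer $\sigma_H^{-1}$, we have $n_H=1$. ∎

Equality is attained by the Laughlin lattices and by both infinite series of the table.

**Theorem 5.2.** *A QH lattice of excess less than $1$ has level $1$ and odd denominator $d_H$. Its Hall fraction satisfies $\sigma_H^{-1}=m\pm t$, with $m$ odd and*

$$t\in\{1-1/N:\ N\ge1\}\ \cup\ \{1/(2n):\ n\ge2\}\ \cup\ \{2/5,\ 2/7\}.$$

Only the Laughlin lattices and the first four lines of the table can occur. For these lines, $d_H$ equals $mN\pm(N-1)$, $2nm\pm1$, $5m\pm2$ or $7m\pm2$, all of which are odd. ∎

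Such a fluid has exactly $d_H$ quasi-particle types modulo $\Gamma$, and its smallest charge is $1/d_H$.

Following Haldane [8], a lattice is called *T-stable* if it has no non-zero neutral null vector.

**Theorem 5.3.** *The T-stable QH lattices of excess at most $1$ are the Laughlin lattices, the two Jain series, and the lattices $\Gamma_\Lambda$ with $\Lambda$ definite.*

Null vectors are supplied by a summand $U$, by an indefinite $\Lambda$, and by $q_i-q_j$ for non-adjacent vertices $i,j$. In the remaining cases $V_0$ is definite. ∎

Restricting to positive-definite lattices recovers [1, Thm. 4.8]. The series $N/(2pN-1)$ now appears on the same footing as $N/(2pN+1)$, with no appeal to charge conjugation. At $\sigma_H=1/(2p)$, the theorem also shows that the $D$-series of [1] and its two-dimensional member exhaust the $L$-minimal chiral lattices.

**Comparison with experiment.** Outside the Jain series, the lattices of excess at most $1$ with $1/4<\sigma_H<1$ and non-integer $\sigma_H^{-1}$ have the following fractions.

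| interval | $nK_2$ | $C_5$ | $C_7$ | $C_6$, $2K_3$ |
|---|---|---|---|---|
| $(1/4,1/3)$ | $4/13,\ 6/19,\dots$ | $5/17$ | $7/23$ | $3/10$ |
| $(1/3,1/2)$ | $4/11,\ 6/17,\dots$ | $5/13$ | $7/19$ | $3/8$ |
| $(1/2,1)$ | $4/5,\ 6/7,\dots$ | $5/7$ | $7/9$ | $3/4$ |

Seven of the eight fractions quoted from [5] appear; the exception is $7/11$. At $5/13$, for instance, the pentagon lattice is generated by electrons with $\ell=13/5+2/\sqrt5<3.5$. The chiral lattice listed in [1] at this fraction has $\ell_{max}=5$.

This agreement is not a derivation of stability. By Thm. 5.3, all the lattices in the last table contain neutral null vectors. They describe edges with additional counter-propagating modes, which backscattering can remove.

**Scope of the classification.** Theorem 3.1 determines the lattice up to the number $k$ of neutral hyperbolic planes. We have not determined which values of $k$ are compatible with a given excess.

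The $L$-minimal chiral lattices of [1] with $1/(2p)<\sigma_H<1/(2p-1)$ have excess between $1$ and $2$, and they are not treated here. In arbitrary signature that range is much larger. Every cubic graph on $n$ vertices is balanced at $t=3/n$ and satisfies

$$|S|_{ii}\le\sqrt{(S^2)_{ii}}<\sqrt3 .$$

A classification up to excess $2$ would therefore have to contain the lattices of all cubic graphs.

## Appendix A: Excluded Graphs

Vertices are numbered $1,2,\dots$, and their number is the length of the vectors. We abbreviate three edge sets:

$$\Delta=\{12,13,23\},\qquad\Pi=\{12,23,34,45,51\},\qquad Y=\{12,13,14\}.$$

Weights are $1$ unless stated otherwise. Each vector $f$ is followed by $\rho(f)$, and the vectors in one line are orthogonal with respect to the weights. The last column is the consequence of (4.2), with decimals rounded in the safe direction. Where two bounds are shown, the first omits the last vector and the second includes it.

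| No. | edges | vectors $f$ and values $\rho(f)$ | consequence |
|---|---|---|---|
| A1 | Δ | (1,1,1,−1): (6−4t)/4 | t ≤ 1/2 |
| A2 | Δ, 24, 35 | (0,2,−2,3,−3): 16/26; (9,7,7,−3,−3): (266−289t)/197 | t ≤ 0.518 |
| A3 | Δ, 14, 15, 45 | (0,1,1,−1,−1): 1; (2,1,1,1,1): (20−36t)/8 | t ≥ 1/2 |
| A4 | Δ, 14, 24, 45 | (1,1,1,0,−1): (6−4t)/4; (1,1,−1,2,1): (10−16t)/8 | t ≥ 1/2 |
| A5 | Δ, 14, 15, 34, 45 | (0,3,2,−2,−3): 16/26; (3,1,2,2,1): (52−81t)/19 | t ≥ 0.483 |
| A6 | Δ, 14, 45 | (2,2,2,0,−1,−1): (24−16t)/14; (2,−1,−1,4,3,−3): (34−16t)/40 | t ≤ 0.300 |
| A7 | Δ, 14, 45, 56 | (1,1,1,0,−1,−1): (8−t)/5; (4,−1,−1,6,3,−1): (64−100t)/64 | t ≤ 0.324 |
| A8 | Δ, 14, 45, 26 | (3,4,3,−2,−3,1): (74−36t)/48; (2,0,1,2,1,−2): (16−16t)/14 | t ≤ 0.285 |
| A9 | Δ, 14, 45, 26, 56 | (2,−2,0,3,0,−3): 16/26; (2,2,2,−1,−2,−1): (24−4t)/18; (1,1,0,1,1,1): 2−5t | t ≤ 0.379 and t ≥ 0.426 |
| A10 | Δ, 14, 25, 45, 36; weights 3,3,3,2,2,2 | (7,7,5,1,1,−4): (2078−2809t)/405; (0,0,−4,5,5,−5): (440−4t)/198 | t ≤ 0.271 |
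| A11 | Δ, 14, 25, 45, 16, 27, 67 | (0,0,0,1,1,−1,−1): 1; (3,−3,0,2,−2,2,−2): 14/34; (1,1,1,0,0,0,0): 2−3t | t ≤ 0.177 |
| A12 | Δ, 14, 25, 45, 46, 57, 36, 37 | (1,−1,0,2,−2,2,−2): 14/18; (2,2,2,−1,−1,0,0): (18−16t)/14; (5,5,−4,6,6,−4,−4): (130−100t)/170; (0,0,1,1,1,1,1): 2−5t | t ≤ 0.380 and t ≥ 0.411 |
| A13 | Π; weights 2,2,2,2,2,1 | (0,3,2,−2,−3,0): 16/13; (6,2,−5,−5,2,0): 58/47; (1,1,1,1,1,−2): (40−64t)/14 | t ≤ 0.192 |
| A14 | Π, 16, 67, 37 | (0,0,0,1,1,−1,−1): 1; (2,0,−2,−1,1,1,−1): 1; (1,2,1,−1,−1,−1,−1): 4/10 | t ≤ 0.315 |
| A15 | Π, 16, 67, 57 | (2,3,0,−3,−2,1,−1): 22/28; (−1,2,3,2,−1,−2,−2): (34−t)/27; (2,1,0,1,2,0,0): (16−36t)/10 | t > 1 |
| A16 | Π, 16, 67, 37, 57 | (1,0,−1,−1,0,1,0): 1; (2,0,−2,2,3,−2,−3): 14/34; (1,4,1,−1,−3,−1,−3): (30−4t)/38; (1,1,1,0,1,0,1): 2−5t | t ≤ 0.383 and t ≥ 0.436 |
| A17 | Y, 25, 36, 47 | (0,1,−1,0,1,−1,0): 1; (0,1,1,−2,1,1,−2): 1; (2,1,1,1,0,0,0): (12−25t)/7 | t ≥ 3 |
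| A18 | Y, 35, 45, 26, 46, 27, 37 | (0,1,−1,0,−1,1,0): 1; (0,1,1,−2,−1,−1,2): 1; (2,1,1,1,0,0,0): (12−25t)/7 | t ≥ 3 |
| A19 | Y, 25, 36, 27, 37 | (0,1,−1,0,1,−1,0): 1; (3,4,4,−1,0,0,4): (106−196t)/58; (2,0,0,2,−1,−1,−1): (8−t)/11 | t < 0 |
| A20 | Y, 25, 36, 37, 47 | (3,2,0,2,0,−2,1): (28−36t)/22; (2,2,3,−2,1,2,−2): (24−36t)/30; (2,−4,5,2,−5,3,4): (138−49t)/99 | t ≤ 0.198 |
| A20 | same graph | (3,2,0,2,0,−2,1): (28−36t)/22; (3,2,4,−2,0,4,−1): (52−100t)/50; (0,−5,4,4,−5,2,6): (162−36t)/122 | t ≥ 0.325 |
| A21 | Y, 25, 36, 46, 27, 47 | (0,−4,3,2,−4,4,−2): (80−t)/65; (2,1,0,2,−1,0,2): (22−36t)/14; (3,1,2,−1,1,0,−2): (14−16t)/20 | t < 0 |

The graph A13 contains $C_5$, which requires $t>0.294$. The graph A14 contains $C_6$, which requires $t=1/3$. Hence A13–A21 are inadmissible at every $t\in(0,1)$.
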